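\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}

\begin{document}

\title[The central limit theorem for random polytopes]
{A short proof of the central limit theorem for random polytopes
in a smooth convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Vu's theorem that the volume
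and the face numbers of the convex hull of $n$ uniform points in a
smooth convex body in $\R^d$ are asymptotically normal. Putting a fixed
inner body into the hull makes the effect of each point on the volume
small and local. A single martingale then gives both the lower bound on
the variance and the normal approximation. The error is
$n^{-(d-1)/(2(d+1))}\log^{O(1)}n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and a convex body $K\subset\R^d$ of volume one. We assume
that $K$ is \emph{smooth}: its boundary is twice differentiable, and its
principal curvatures lie between two positive constants. Let
$X_1,X_2,\dots$ be independent uniform points of $K$. The \emph{random
polytope} $K_n$ is the convex hull of $P_n=\{X_1,\dots,X_n\}$.

The study of $K_n$ goes back to R\'enyi and Sulanke \cite{RS} and Efron
\cite{Efr}. Hsing \cite{Hsing} showed that its area is asymptotically
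normal when $K$ is a disc, and Vu \cite{Vu2} proved the corresponding
statement for all smooth bodies in all dimensions. Our purpose is to give
a simple proof of Vu's theorem. With $\Phi$ the standard normal
distribution function, write
\[
\kappa(F)=\sup_{x\in\R}\Big|\,\Prob\Big(\frac{F-\E F}{\sqrt{\Var F}}
\le x\Big)-\Phi(x)\Big|.
\]

\begin{theorem}\label{thm:vol}
For every smooth convex body $K$ of volume one in $\R^d$,
\[
\kappa(\Vol(K_n))\le n^{-\frac{d-1}{2(d+1)}}\log^{O(1)}n .
\]
In particular, $\kappa(\Vol(K_n))\to0$ as $n\to\infty$.
\end{theorem}

The same method gives the second theorem of \cite{Vu2}, on the number
$f_i(K_n)$ of $i$-dimensional faces.

\begin{theorem}\label{thm:faces}
For every smooth convex body $K$ of volume one in $\R^d$ and every
$0\le i\le d-1$,
\[
\kappa(f_i(K_n))\le n^{-\frac{d-1}{2(d+1)}}\log^{O(1)}n .
\]
\end{theorem}

\begin{remark}
The theorems in \cite{Vu2} assert that $\kappa\to0$, and a remark there
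gives the rate $n^{-1/(d+1)+o(1)}$. Our bounds match this rate for $d=3$
and improve on it for $d\ge4$. For $d=2$ that remark overlooks the error
$n^{-1/6+o(1)}$ inherited from the Poisson model. So the argument of
\cite{Vu2} gives the same exponent $1/6$ as ours. For the face numbers no
better exponent is possible; see Section~\ref{sec:summary}.
\end{remark}

Three proofs are relevant for comparison. Vu starts from Reitzner's
central limit theorem for Poisson polytopes and Reitzner's variance
estimates \cite{Rei}, and passes to $K_n$ by means of the concentration
inequalities of \cite{Vu1}. Lachi\`eze-Rey, Schulte and Yukich
\cite{LSY} combine Stein's method with the theory of stabilization. They
obtain the bounds above without the logarithms, and we do not improve on
their result. (See Th\"ale \cite{Tha} for bounds that are uniform over
all planar bodies.) The shortest proof we know, and the closest to ours,
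is that of Th\"ale, Turchi and Wespi \cite{TTW}. It treats the intrinsic
volumes, in the Wasserstein distance. It estimates first and second
differences with the help of floating bodies, and it imports the normal
approximation theorem of Chatterjee \cite{Cha} and Lachi\`eze-Rey and
Peccati \cite{LP}, the variance bounds of \cite{BFV}, the containment
theorem of \cite{BD} and a geometric lemma from \cite{Vu1}.

The proof below needs none of these results. It has two ingredients. The
first is to replace $K_n$ by $\Conv(L\cup P_n)$, where $L$ is a slightly
shrunken copy of $K$. The two sets almost always coincide. But for the
second one, the volume added by a point is small and depends only on
nearby points \emph{for every configuration}, so no exceptional events
enter the main argument. The second ingredient is the martingale that
exposes $X_1,\dots,X_n$ in order. Its increments have an explicit form,
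from which we read off both a lower bound on the variance and a
differential equation for the characteristic function. For
Theorem~\ref{thm:vol} we quote only three textbook facts: Blaschke's
rolling theorem, the Efron--Stein inequality and Esseen's smoothing
inequality.

Section~\ref{sec:caps} contains the geometry and Section~\ref{sec:local}
the probability. They are combined in Section~\ref{sec:vol} to prove
Theorem~\ref{thm:vol}. Section~\ref{sec:faces} contains the additional
steps for Theorem~\ref{thm:faces}, and Section~\ref{sec:summary} records
two by-products.

\medskip
\noindent\textbf{Notations.} Throughout, $n$ is large, and implied
constants depend only on $K$. The symbols $\tO$ and $\tOm$ mean $O$ and
$\Omega$ up to a fixed power of $\log n$. A quantity is
\emph{negligible} if it tends to zero faster than every power of $1/n$.
Integrals without a domain are over $K$. We use two scales,
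\[
s=n^{-2/(d+1)}\qquad\text{and}\qquad t=s\log n .
\]

\section{Caps of a smooth body}\label{sec:caps}

Put the origin in the interior of $K$. For a unit vector $u$, let $z_u$
be the boundary point with outer normal $u$, and let
$h(u)=\langle z_u,u\rangle$. The function $h$ lies between two positive
constants. Blaschke's rolling theorem (\cite[Section 3.2]{Sch}; see also
\cite{BS}) provides radii $0<r\le R$ such that, for all $u$,
\begin{equation}\label{eq:roll}
B(z_u-ru,r)\subset K\subset B(z_u-Ru,R).
\end{equation}
This is our only use of smoothness. Define the \emph{cap of depth $\ep$}
in direction $u$ by
\[
C(u,\ep)=\{y\in K:\tau_u(y)<\ep\},\qquad\text{where}\quad
\tau_u(y)=1-\langle y,u\rangle/h(u).
\]
For $0<\ep<1$, the caps of depth $\ep$ have union $K\setminus(1-\ep)K$,
a set whose volume is between $\ep$ and $d\ep$. A cap misses $(1-\ep)K$
exactly when its depth is at most $\ep$.

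\begin{lemma}\label{lem:caps}
\textup{(a)} $\Vol C(u,\ep)=\Theta(\ep^{(d+1)/2})$, uniformly in $u$ and
$0<\ep\le1$.

\textup{(b)} There is a constant $\lambda\ge1$ such that, for all $u$ and
$\ep$, every cap of depth at most $\ep$ that meets $C(u,\ep)$ is
contained in $C(u,\lambda\ep)$.
\end{lemma}

\begin{proof}
The set $C(u,\ep)$ lies between the caps of height $\ep h(u)$ of the two
balls in \eqref{eq:roll}. This gives (a). Expanding the squares in
\eqref{eq:roll} gives
\[
|y-z_u|^2\le2Rh(u)\tau_u(y)\quad(y\in K),\qquad
|y-z_u|^2\ge2rh(u)\tau_u(y)\quad(y\in\partial K).
\]
Suppose that $C(v,\ep)$ meets $C(u,\ep)$. By the first inequality, both
caps lie within distance $O(\sqrt\ep)$ of $z_u$. By the second,
$\tau_u=O(\ep)$ on $C(v,\ep)\cap\partial K$. Each point of $C(v,\ep)$
lies on a chord of $K$ orthogonal to $v$, and the ends of this chord are
in $C(v,\ep)\cap\partial K$. Since $\tau_u$ is affine, (b) follows.
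\end{proof}

In particular, caps of depth $\Theta(s)$ have volume $\Theta(1/n)$, and
caps of depth $\Theta(t)$ have volume $\Theta(n^{-1}\log^{(d+1)/2}n)$.
Our inner body is
\[
L=(1-t)K.
\]

\begin{lemma}\label{lem:net}
There are disjoint caps $C_j=C(u_j,t/\lambda)$, $1\le j\le m\le n$, such
that every cap of depth $t$ contains one of them. For $n/2\le k\le n$,
outside an event of negligible probability, every cap of depth $t$ meets
$P_k$, and hence $L\subset K_k$.
\end{lemma}

\begin{proof}
Take a maximal disjoint family of caps of depth $t/\lambda$. Each has
volume at least $1/n$, so $m\le n$. For any $u$, the cap
$C(u,t/\lambda)$ meets some $C_j$, and then $C_j\subset C(u,t)$ by
Lemma~\ref{lem:caps}(b). The probability that some $C_j$ misses $P_k$ is
at most $n\exp(-\Omega(\log^{3/2}n))$, which is negligible. If every cap
of depth $t$ meets $P_k$, then the support function of $K_k$ exceeds
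$(1-t)h$, which is that of $L$.
\end{proof}

This is an easy form of the cap covering method of B\'ar\'any and Larman
\cite{BL}. The body $L$ plays the part of the floating body in
\cite{BD,Rei,Vu2,TTW}.

\section{A central limit theorem for local functions}\label{sec:local}

Let $f$ be a bounded measurable function of finite sets $S\subset K$, and
put $D_xf(S)=f(S\cup\{x\})-f(S)$. Given $b>0$, $q\ge1/n$ and
$\rho\le1/2$, we call $f$ \emph{$(b,q,\rho)$-local} if there is a set
$W\subset K$ of volume at most $\rho$ with the following properties.
\begin{itemize}
\item If $x\notin W$, then $D_xf=0$.
\item If $x\in W$, then $|D_xf|\le b$, and $D_xf(S)$ depends only on
$S\cap N(x)$, for some set $N(x)\subset K$ of volume at most $q$.
\end{itemize}
In this section $f$ is such a function, $F=f(P_n)$ and $\sigma^2=\Var F$.

\begin{proposition}\label{pro:clt}
If $\sigma>0$ and $\delta=n^2q\rho b^3/\sigma^3$, then
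$\kappa(F)=O\big(\delta\log(2+1/\delta)\big)$.
\end{proposition}

We first describe the martingale. Let $P^{(k)}=\{X_l:l\le n,\ l\ne k\}$
and define
\[
D_k=D_{X_k}f(P^{(k)}),\qquad
g_k(x)=\E\big(D_xf(P^{(k)})\mid X_1,\dots,X_{k-1}\big).
\]
We have $F=f(P^{(k)})+D_k$, and the first term does not involve $X_k$.
Therefore
\begin{equation}\label{eq:mart}
\Delta_k:=\E(F\mid X_1,\dots,X_k)-\E(F\mid X_1,\dots,X_{k-1})
=g_k(X_k)-\int g_k .
\end{equation}
These increments are orthogonal and add up to $F-\E F$, so
$\sigma^2=\sum_k\E\big(\int g_k^2-(\int g_k)^2\big)$. The function $g_k$
is bounded by $b$ and vanishes outside $W$. Hence $|\Delta_k|\le2b$, and
$(\int g_k)^2\le\frac12\int g_k^2$ by Cauchy--Schwarz. Thus
\begin{equation}\label{eq:var}
\frac12\sum_{k=1}^n\E\int g_k^2\ \le\ \sigma^2\ \le\ n\rho b^2 .
\end{equation}

We quote two inequalities. The Efron--Stein inequality
\cite[Theorem 3.1]{BLM} says that if $T$ and $T_1,\dots,T_n$ are bounded
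functions of $X_1,\dots,X_n$, and $T_j$ does not involve $X_j$, then
$\E|T-\E T|^2\le\sum_j\E|T-T_j|^2$. It holds for complex functions, by
taking real and imaginary parts. Esseen's inequality
\cite[Section XVI.3]{Fel} says that if $F$ has mean zero, variance one
and characteristic function $\varphi$, then for every $U>0$
\begin{equation}\label{eq:esseen}
\kappa(F)\le\frac2\pi\int_0^U
\frac{|\varphi(\theta)-e^{-\theta^2/2}|}{\theta}\,d\theta+\frac4U .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:clt}]
Shifting and rescaling $f$ does not change $\delta$, so assume $\E F=0$
and $\sigma=1$. Fix $\theta\ge0$. By \eqref{eq:mart}, $\Delta_k$ is
orthogonal to every bounded function of $P^{(k)}$, in particular to
$e^{\ii\theta(F-D_k)}$. Since $F=\sum_k\Delta_k$, this gives
\begin{equation}\label{eq:id}
\E(Fe^{\ii\theta F})=\E(Te^{\ii\theta F}),\qquad\text{where}\quad
T=\sum_{k=1}^n\Delta_k\big(1-e^{-\ii\theta D_k}\big).
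\end{equation}
We show that $T$ is close to the constant $\ii\theta$.

\smallskip
\emph{The mean of $T$.} The same orthogonality gives
$\sum_k\E\Delta_kD_k=\sum_k\E\Delta_kF=1$. Using
$|1-e^{-\ii y}-\ii y|\le y^2/2$ and $\E D_k^2\le\rho b^2$, we obtain
\begin{equation}\label{eq:mean}
|\E T-\ii\theta|\le n\rho b^3\theta^2\le\delta\theta^2 .
\end{equation}

\emph{The variance of $T$.} Let $T_j$ be $T$ with $X_j$ replaced by a
fixed point outside $W$. As far as $f$ is concerned, this deletes $X_j$.
If $X_j\notin W$, then $T_j=T$. Suppose that $X_j=y\in W$. For
$x\notin N(y)$ and every $S$,
\[
D_xf(S\cup\{y\})-D_xf(S)=D_yf(S\cup\{x\})-D_yf(S)=0 .
\]
For $k\ne j$, let $I_k$ be the indicator of $X_k\in N(y)$. By the last
display, the deletion changes $D_k$ by at most $2bI_k$, and it changes
$g_k$ only on $N(y)$. So it changes $\Delta_k$ by at most $2b(I_k+q)$,
and the $k$th term of $T$ by at most
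\[
2b(I_k+q)\cdot\theta b+2b\cdot2\theta bI_k=\theta b^2(6I_k+2q).
\]
The $j$th term, of modulus at most $2\theta b^2$, becomes zero. As
$nq\ge1$,
\[
|T-T_j|\le\theta b^2\Big(4nq+6\sum_{k\ne j}I_k\Big).
\]
Given $X_j=y$, the last sum is binomial with mean at most $nq$, so its
second moment is at most $2(nq)^2$. Hence
$\E|T-T_j|^2\le\rho\,(13\theta b^2nq)^2$. By the Efron--Stein inequality,
and since $n\rho b^2\ge1$ by \eqref{eq:var},
\begin{equation}\label{eq:varT}
\E|T-\E T|^2\le n\rho\,(13\theta b^2nq)^2\le(13\delta\theta)^2 .
\end{equation}

\emph{Conclusion.} Let $\varphi(\theta)=\E e^{\ii\theta F}$. By
\eqref{eq:id}, \eqref{eq:mean} and \eqref{eq:varT},
\[
\varphi'=(-\theta+\alpha)\varphi+\beta,\qquad
|\alpha(\theta)|\le\delta\theta^2,\quad|\beta(\theta)|\le13\delta\theta .
\]
So $\psi=\varphi-e^{-\theta^2/2}$ satisfies $\psi(0)=0$ and
$\psi'=(-\theta+\alpha)\psi+(\alpha e^{-\theta^2/2}+\beta)$. The last
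bracket has modulus at most $14\delta\theta$. For
$\theta\le U:=1/(2\delta)$, the real part of $-\theta+\alpha$ is at most
$-\theta/2$. Solving this linear equation, we find for such $\theta$ that
\[
|\psi(\theta)|\le\int_0^\theta14\delta v\,e^{-(\theta^2-v^2)/4}\,dv
\le28\delta\min\{1,\theta^2\}.
\]
Now apply \eqref{eq:esseen}.
\end{proof}

\begin{remark}
The plan of combining a covariance identity with the Efron--Stein
inequality is Chatterjee's \cite{Cha}. Martingale forms of the identity
appear in \cite{DH,Dung}. The differential equation for $\varphi$ is
Tikhomirov's method \cite{Tik}; see \cite{ER} for a recent account. The
gain here is that, for a local function, $T$ can be estimated pointwise.
\end{remark}

A random variable may be modified on an event of negligible probability.

\begin{lemma}\label{lem:transfer}
Let $Y$ and $Y'$ be random variables bounded by $n^{O(1)}$, with
$\Var Y'\ge n^{-O(1)}$. If $\Prob(Y\ne Y')$ is negligible, then so are
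$\Var Y-\Var Y'$ and $\kappa(Y)-\kappa(Y')$.
\end{lemma}

\begin{proof}
The means and the second moments differ negligibly. So on the event
$Y=Y'$, the two standardized variables are related by a fixed map
$x\mapsto(1+\ep_1)x+\ep_2$ with $\ep_1,\ep_2$ negligible. Such a
substitution changes $\Phi$ by $O(|\ep_1|+|\ep_2|)$, because $\Phi'(x)$
and $x\Phi'(x)$ are bounded.
\end{proof}

\section{Proof of Theorem \ref{thm:vol}}\label{sec:vol}

Define
\[
f(S)=\Vol\Conv(L\cup S).
\]
By Lemma~\ref{lem:net}, $F=f(P_n)$ equals $\Vol(K_n)$ outside an event of
negligible probability.

\smallskip
\emph{Locality.} Take $W=K\setminus L$; points of $L$ have no effect on
$f$. A point $y\in K$ is outside $\Conv(L\cup S)$ if and only if it lies
in a cap that misses $L\cup S$, and any such cap has depth at most $t$.
Let $x\in W$, say $x\in C(u,t)$. If adding $x$ brings $y$ into the hull,
then some cap of depth at most $t$ contains both $x$ and $y$. So
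$y\in C(u,\lambda t)$ by Lemma~\ref{lem:caps}(b). By the same lemma, all
caps of depth at most $t$ through a point of $C(u,\lambda t)$ lie in
$N(x):=C(u,\lambda^2t)$. Therefore $0\le D_xf(S)\le\Vol C(u,\lambda t)$,
and $D_xf(S)$ depends only on $S\cap N(x)$. Thus $f$ is
$(b,q,\rho)$-local with
\[
b=q=\tO(1/n),\qquad\rho=dt=\tO(s).
\]

\emph{The variance.} Let $x\in K\setminus(1-s)K$, say $x\in C(u,s)$. The
cap $C(u,2s)$ misses $L$ and has volume $O(1/n)$. So with probability
$\Omega(1)$ it misses $\Conv(L\cup P^{(k)})$. The set $Q=(1-t)C(u,t)$ is
contained in $L$, and $\tau_u<2t$ on $Q$. Shrink $Q$ towards $x$ by the
factor $s/(2t)=1/(2\log n)$. The image lies in $\Conv(L\cup\{x\})$, has
volume $\tOm(1/n)$, and satisfies $\tau_u<2s$. So on the above event, all
of it is added to the hull by $x$. Since $D_xf\ge0$ always, we get
\[
\E g_k(x)=\E D_xf(P^{(k)})=\tOm(1/n).
\]
This holds for every $k$, on a set of points $x$ of volume at least $s$.
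By \eqref{eq:var} and Jensen's inequality,
\[
\sigma^2\ge\frac12\sum_{k=1}^n\int(\E g_k(x))^2\,dx=\tOm(s/n).
\]
(In effect, this is Hoeffding's projection bound \cite{Hoe}.)

\smallskip
Proposition~\ref{pro:clt} now applies with
\[
\delta=\tO\big(n^2\cdot n^{-1}\cdot s\cdot n^{-3}\cdot(n/s)^{3/2}\big)
=\tO\big((ns)^{-1/2}\big).
\]
Since $ns=n^{(d-1)/(d+1)}$, Lemma~\ref{lem:transfer} completes the
proof.\qed

\section{Proof of Theorem \ref{thm:faces}}\label{sec:faces}

Fix $i$. Two things change. One point can alter many faces, so we
truncate. Also, $f_i$ is not monotone, so the variance bound needs a
different argument. For the latter we use the following lemma, whose
construction is modelled on Reitzner's in \cite{Rei}.

\begin{lemma}\label{lem:stack}
For $n/2<k\le n$, we have
$\Prob\big(f_i(K_k)>f_i(K_{k-1})\big)=\Omega(s)$.
\end{lemma}

\begin{proof}
With probability $\Omega(s)$, the point $X_k$ is within distance $s$ of
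$\partial K$. Condition on such a value $X_k=x$. If $z_u$ is a nearest
boundary point, then $x=z_u-\gamma u$ with $0\le\gamma\le s$. Give the
point $x+\sqrt s\,w-sau$ the coordinates $(w,a)\in u^\perp\times\R$. Now
$x$ is the origin, and a set of unit volume in these coordinates has true
volume $s^{(d+1)/2}=1/n$. For large $n$, \eqref{eq:roll} gives
\[
\{|w|^2\le ra,\ 0\le a\le2\}\subset K\subset\{|w|^2\le2R(1+a)\}.
\]
Take a small regular simplex in the hyperplane $a=1$, centred at $(0,1)$.
Around its $d$ vertices place disjoint balls $B_1,\dots,B_d$ inside the
set on the left. If the balls are small enough, there is $\eta>0$ such
that any points $y_l\in B_l$ form a basis in which all points with
$|w|<\eta a$ have positive coefficients. Choose $H>2$ so that
$2R(1+a)<\eta^2a^2$ for $a\ge H$. These choices depend only on $d,r,R$.
The cap $K\cap\{a<H\}$ has true volume $O(1/n)$, and each $B_l$ has true
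volume $\Theta(1/n)$. So with probability $\Omega(1)$ this cap contains
exactly $d$ points of $P_{k-1}$, one point $y_l$ in each $B_l$.

On this event, every other point of $P_{k-1}$ has the form
$p=\sum_l\alpha_ly_l$ with all $\alpha_l>0$ and
$\sum_l\alpha_l\ge H/2>1$. Hence $G=\Conv\{y_1,\dots,y_d\}$ is a facet of
$K_{k-1}$, the point $x$ is strictly on its outer side, and the segment
from $x$ to $p$ crosses the relative interior of $G$. Any other facet has
such a point $p$ as a vertex, and has the relative interior of $G$
strictly on its inner side. So $x$ is strictly on its inner side too.

Thus $K_k$ arises by erecting a pyramid on $G$. By the beneath--beyond
theorem \cite[Theorem 5.2.1]{Gru}, the only face lost is $G$, and the new
faces are the pyramids with apex $x$ over the proper faces of $G$,
including the empty face. So $f_i$ increases by $\binom di$ if $i\le d-2$,
and by $d-1$ if $i=d-1$.
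\end{proof}

\emph{Truncation.} With $u_j$ as in Lemma~\ref{lem:net}, put
$U_j=C(u_j,\lambda t)$ and $V_j=C(u_j,\lambda^2t)$. By
Lemma~\ref{lem:caps}(b), every cap of depth $t$ lies in some $U_j$, and
every cap of depth $t$ that meets $U_j$ lies in $V_j$. Call an
$(i+1)$-element set $A\subset S$ a \emph{shallow face} of $S$ if, for
some $u$, it lies in $C(u,t)$ and is exactly the set of maximizers of
$\langle\cdot,u\rangle$ on $S$. Assign it to the least $j$ with
$A\subset U_j$, and let $\xi_j(S)$ count the shallow faces assigned to
$j$. Points outside $C(u,t)$ cannot compete with $A$ for the maximum. So
$\xi_j(S)$ depends only on $S\cap V_j$, and $\xi_j(S)\le|S\cap V_j|^d$.
Define
\[
f(S)=\sum_{j=1}^m\min\{\xi_j(S),\ell^d\},\qquad
\ell=\lceil\log^{d+1}n\rceil .
\]

Let $n/2\le k\le n$. Almost surely, $P_k$ is in general position. If
every cap of depth $t$ meets $P_k$, then the shallow faces of $P_k$ are
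exactly the vertex sets of the $i$-faces of $K_k$. Moreover
\[
\Prob(|P_k\cap V_j|\ge\ell)\le\big(en\Vol(V_j)/\ell\big)^\ell
\le e^{-\ell}.
\]
Together with Lemma~\ref{lem:net}, this shows that
\begin{equation}\label{eq:agree}
\Prob\big(f(P_k)\ne f_i(K_k)\big)\ \text{is negligible, uniformly for }
n/2\le k\le n.
\end{equation}

\emph{Locality.} Take $W=\bigcup_jV_j$. For $x\in W$, all the $V_j$ that
contain $x$ lie in a single cap $N(x)$ of depth $\lambda^3t$. There are
$O(1)$ of them, since they contain the disjoint caps $C_j$, whose volumes
are $\Omega(\Vol N(x))$. Only these indices $j$ contribute to $D_xf$.
Thus $f$ is $(b,q,\rho)$-local with
\[
1\le b=\tO(1),\qquad q=\tO(1/n),\qquad\rho=d\lambda^2t=\tO(s).
\]

\emph{The variance.} We keep only the last steps of the martingale, those
with $n-k\le1/(4bq)$. There are at least $1/(4bq)$ of them, and they
satisfy $k\ge3n/4$. For $x\in W$, the probability that one of
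$X_{k+1},\dots,X_n$ falls in $N(x)$ is at most $(n-k)q$. Hence, for all
$x\in K$,
\[
|g_k(x)-D_xf(P_{k-1})|\le2b(n-k)q\le\tfrac12 .
\]
By Lemma~\ref{lem:stack} and \eqref{eq:agree},
\[
\E\int g_k^2\ge\tfrac14\,\Prob\big(f(P_k)-f(P_{k-1})\ge1\big)=\Omega(s).
\]
So \eqref{eq:var} gives $\sigma^2=\Omega(s/(bq))=\tOm(ns)$. (This step is
close in spirit to the reverse Poincar\'e inequality of Schulte and Trapp
\cite{ST} for Poisson processes.)

Proposition~\ref{pro:clt} applies with
$\delta=\tO\big(n^2\cdot n^{-1}\cdot s\cdot(ns)^{-3/2}\big)
=\tO\big((ns)^{-1/2}\big)$. The theorem follows from \eqref{eq:agree} and
Lemma~\ref{lem:transfer}.\qed

\section{A summary}\label{sec:summary}

In both proofs, the lower bound on $\sigma^2$ matches the upper bound in
\eqref{eq:var} up to logarithms. So by Lemma~\ref{lem:transfer},
\[
\Var\Vol(K_n)=n^{-\frac{d+3}{d+1}+o(1)},\qquad
\Var f_i(K_n)=n^{\frac{d-1}{d+1}+o(1)} .
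\]
Reitzner \cite{Rei} gives these orders without the $o(1)$.

The second estimate shows that the exponent in Theorem~\ref{thm:faces} is
best possible. By Chebyshev's inequality, the integer-valued variable
$f_i(K_n)$ takes some value with probability
$\Omega\big((\Var f_i(K_n))^{-1/2}\big)$. Since $\Phi$ is continuous,
$\kappa(f_i(K_n))$ is at least half of this probability. Therefore
$\kappa(f_i(K_n))=n^{-(d-1)/(2(d+1))+o(1)}$.

\end{document}
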